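\documentclass[11pt]{amsart}
\usepackage[margin=1in]{geometry}
\usepackage{amssymb}

\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lemma}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{rem}[thm]{Remark}

\newcommand{\ZZ}{\mathbb Z}
\newcommand{\CC}{\mathbb C}
\newcommand{\calA}{\mathcal A}
\newcommand{\calH}{\mathcal H}
\newcommand{\calV}{\mathcal V}
\newcommand{\calF}{\mathcal F}
\newcommand{\ket}[1]{\lvert #1\rangle}
\DeclareMathOperator*{\wslim}{w^*-lim}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\Conv}{Conv}

\begin{document}

\title[Ground states of the abelian quantum double models]
{Infinite volume ground states of Kitaev's abelian quantum double models:
a short proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Cha, Naaijkens and Nachtergaele showed that the infinite volume ground states
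of Kitaev's model for a finite abelian group $G$ are the mixtures of $|G|^2$
charged faces, and that each pure ground state is equivalent to a state with a
single excitation. We give a short, self-contained proof of this theorem,
including the limit formulas for the decomposition and the weak$^*$ closures of
the faces. Sections 2 and 3 contain the preliminaries and Section 4 the results.
The proof expands the GNS vector of a ground state as a countable sum of vectors
with definite charges. Every assertion is then read off from this sum.
\end{abstract}

\maketitle

\section{Introduction}

In a topologically ordered phase, an excitation can carry a charge that no local
operation removes. An infinite system containing such an excitation may
therefore be unable to lower its energy, and so it can have many ground states
besides the vacuum. Finding all of them is a problem that was first solved for
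spin chains, such as the $XY$ chain \cite{ArakiM} and the ferromagnetic $XXZ$
chain \cite{Matsui,KomaN}.

The standard planar examples of topological order are the quantum double models
of Kitaev \cite{Kitaev}. For the toric code, uniqueness of the frustration-free
ground state is due to Alicki, Fannes and Horodecki \cite{AlickiFH}, and states
with one anyon were constructed by Naaijkens \cite{Naaijkens}. See
\cite{FiedlerN} for general abelian groups and \cite{VranaF} for a homological
formulation. Cha, Naaijkens and Nachtergaele \cite{ChaNN} then found all ground
states of the abelian models. Their classification is the first main result of
Cha's dissertation \cite[Section 4.3]{Cha}, and it is the theorem proved here.
The dissertation goes on to study the stability of charges, later published in
\cite{ChaNN2}. We do not treat that subject.

The proof in \cite{Cha,ChaNN} works in finite volume. It describes the ground
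state spaces of Hamiltonians with boundary terms by means of ribbon operators,
and reaches the infinite system through monotonicity and Cauchy estimates.
Equivalence of states is obtained by deforming ribbons and comparing the states
at large distances. A second proof was recently given by Cheng, Higson, Polo
Ojito and Prodan \cite{ChengHPP}, within a theory that covers many other
stabilizer models. Building on \cite{PoloP}, they present the observables as the
algebra of the Weyl groupoid of a $C^*$-diagonal and the dynamics by a cocycle.
They then apply the ground state theorem of Laca, Larsen and Neshveyev
\cite{LacaLN} and analyze the pure states of the resulting boundary groupoid
algebra.

\subsection{Summary of main results}

Every ground state is a convex combination of ground states with definite total
charge $(\chi,c)\in\widehat G\times G$, and the weights and components are
obtained by measuring the charge in a growing box (Theorem~\ref{thm:decomp}).
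The ground states of a given charge form a face $K^{\chi,c}$ of the state space
(Corollary~\ref{cor:face}). The pure states in this face are equivalent to the
single excitation state of that charge, and different charges give inequivalent
states (Theorem~\ref{thm:equiv}). The weak$^*$ closure of the face is obtained
by allowing the electric charge, the magnetic charge, or both to be absent
(Theorem~\ref{thm:closure}).

The argument runs as follows. Fusing two excitations of the same type lowers the
energy, so a ground state has at most one excitation of each type. There are
only countably many such charge configurations. Hence the GNS vector is an
orthogonal sum $\Omega=\sum_q\Omega_q$ of joint eigenvectors of the local
charges. Grouping the terms by total charge gives the decomposition. Applying at
most two string operators to any one nonzero term gives a vector for the single
excitation state \emph{in the same representation}, which proves the equivalence.
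We need neither the finite volume ground state spaces and the estimates built on
them, nor any groupoid theory. The general results used are the GNS
construction, the spectral theorem, and weak$^*$ compactness of the state space.

Several ingredients are taken from earlier work, although all are proved below.
Lemma~\ref{lem:unique} is the usual stabilizer argument, compare
\cite{AlickiFH,Naaijkens,VranaF}. For arbitrary configurations it is the unique
extension property of \cite{PoloP}. The boundary term in Lemma~\ref{lem:gs}, and
the idea of testing the ground state condition on strings times charge
projectors, come from \cite{Cha,ChaNN}. Condition (b) of that lemma occurs there
as the base case of an induction. The view of a ground state as living on
configurations of locally minimal energy is that of
\cite{Renault,LacaLN,ChengHPP}, where the role of our set $Q_0$ is played by the
boundary set. Our contribution is the direct passage from condition (b) to the
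whole classification.

\part{Preliminaries}

\section{Infinite quantum spin systems}

Fix a finite abelian group $G$ with unit $e$, and let $\widehat G$ be its
character group, with unit $\iota$. A bar denotes the inverse in either group.
Each bond of $\ZZ^2$, directed upwards or to the right, carries the Hilbert
space $\ell^2(G)$. The operators acting on finitely many bonds form the algebra
$\calA_{loc}$, whose norm completion is $\calA$. Local Hamiltonians $H_L$ of a
finite range interaction define a derivation $\delta(A)=\lim_L[H_L,A]$ on
$\calA_{loc}$, the sequence being eventually constant.

\begin{defn}
The set $K$ of \emph{ground states} consists of the states $\omega$ on $\calA$
with $\omega(A^*\delta(A))\geq0$ for every $A\in\calA_{loc}$.
\end{defn}

We write $(\pi,\calH,\Omega)$ for the GNS triple of $\omega$, and call two
states \emph{equivalent} when their GNS representations are unitarily
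equivalent. If $\omega$ is pure, then $\pi$ is irreducible. In that case every
unit vector of $\calH$ is cyclic, so it defines a state equivalent to $\omega$.

\section{Kitaev's quantum double models}

This section introduces the local charges and the operators that move them. We
then show that a state with definite local charges is determined by their values.

\subsection{The model}

On a bond $j$ let $T_j^g\ket h=\ket{gh}$ and $M_j^\chi\ket h=\chi(h)\ket h$, so
that
\begin{equation}\label{eqn:weyl}
T_j^gM_j^\chi=\bar\chi(g)\,M_j^\chi T_j^g .
\end{equation}
The finite products $W=\prod_jT_j^{g_j}\prod_jM_j^{\xi_j}$ are called
\emph{Weyl operators}. They span $\calA_{loc}$.

Let $\calV$ and $\calF$ be the sets of vertices and faces. For $v\in\calV$, let
$A_v^g$ be the product of $T_j^g$ over the bonds leaving $v$ and of
$T_j^{\bar g}$ over the bonds entering $v$. For $f\in\calF$, let $C_f^\chi$ be
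the product of $M_j^\chi$ over the bonds running clockwise around $f$ and of
$M_j^{\bar\chi}$ over the other two bonds of $f$. We call these unitaries
\emph{stabilizers}. They commute, since a face shares either no bond or two
bonds with the star of a vertex, and the two phases from \eqref{eqn:weyl} cancel.
The \emph{local charge projectors} are the spectral projections of the
representations $g\mapsto A_v^g$ and $\chi\mapsto C_f^\chi$:
\[
D_v^\chi=\frac1{|G|}\sum_{g\in G}\bar\chi(g)A_v^g,\qquad
D_f^c=\frac1{|G|}\sum_{\chi\in\widehat G}\bar\chi(c)C_f^\chi .
\]
Thus $D_f^c$ projects onto the basis vectors with holonomy $c$ around $f$.

To treat both types of charge at once, put $X=\calV\sqcup\calF$,
$G_v=\widehat G$ and $G_f=G$, and write $1$ for the unit of $G_x$. Two points of
$X$ have the \emph{same type} if both are vertices or both are faces. The
projection $N_x=I-D_x^1$ detects an excitation at $x$. Let
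$X_L=\calV_L\sqcup\calF_L$ consist of the vertices and faces whose four bonds
lie in $[-L,L]^2$. Kitaev's Hamiltonians are
\[
H_L=\sum_{x\in X_L}N_x .
\]
A \emph{configuration} is a point $q$ of the compact space $Q=\prod_{x\in X}G_x$.
A vector $\psi$ in a representation $\pi$ \emph{has configuration $q$} if
$\pi(D_x^{q_x})\psi=\psi$ for all $x$.

\subsection{String operators}

\begin{lemma}\label{lem:string}
Let $x\neq y$ have the same type and let $a\in G_x$. There is a local unitary
$F$ that \emph{moves the charge $a$ from $x$ to $y$}. That is,
\[
FD_x^bF^*=D_x^{\bar ab},\qquad FD_y^bF^*=D_y^{ab}\qquad(b\in G_x),
\]
and $F$ commutes with all other local charge projectors.
\end{lemma}

\begin{proof}
By \eqref{eqn:weyl}, $M_j^\chi$ moves $\chi$ from the initial vertex of $j$ to
its final vertex, and $T_j^g$ moves $g$ from the face on the left of $j$ to the
face on its right. Their adjoints move these charges back. Multiply such
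operators along a path, or a dual path, from $x$ to $y$.
\end{proof}

We call $F$ a \emph{string operator}. Let $F_m$ move $a$ from $x+(m,0)$ to $x$
along the straight path. Since $F_m$ is a product of one-bond unitaries,
$\alpha_x^a(A)=\lim_mF_m^*AF_m$ defines an automorphism of $\calA$. It acts only
on a half-line of bonds to the right of $x$, and
\begin{equation}\label{eqn:alpha}
\alpha_x^a(D_x^{ab})=D_x^b,\qquad \alpha_x^a(D_z^b)=D_z^b\quad(z\neq x).
\end{equation}

\begin{lemma}\label{lem:loops}
A Weyl operator that commutes with every stabilizer is a product of stabilizers.
\end{lemma}

\begin{proof}
Let $W=\prod_jT_j^{g_j}\prod_jM_j^{\xi_j}$. Commutation with all $C_f^\chi$ says
that $(g_j)$ has trivial holonomy around each face, and hence around each closed
path. So there is $h:\calV\to G$ with $g_j=h(v)\overline{h(w)}$ whenever $j$
runs from $v$ to $w$. Only finitely many $g_j$ differ from $e$, so $h$ is
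constant outside a large square, and we normalize this constant to $e$. Then
$\prod_jT_j^{g_j}=\prod_vA_v^{h(v)}$ is a finite product of stabilizers.
Likewise, commutation with all $A_v^g$ says that $(\xi_j)$ has trivial holonomy
around each face of the dual lattice. The same argument there gives
$\prod_jM_j^{\xi_j}=\prod_fC_f^{k(f)}$ with $k:\calF\to\widehat G$ finitely
supported.
\end{proof}

\subsection{Frustration-free and single excitation states}

\begin{lemma}\label{lem:unique}
For each $q\in Q$ there is exactly one state $\omega_q$ with
$\omega_q(D_x^{q_x})=1$ for all $x\in X$. It is pure.
\end{lemma}

\begin{proof}
The projections $\prod_{x\in X_L}D_x^{a_x}$ add up to $I$ as the charges $a_x$
vary. They are conjugate to one another by strings that end outside $X_L$, so
none is zero. For each $L$ choose a state giving $\prod_{x\in X_L}D_x^{q_x}$ the
value $1$. Any weak$^*$ cluster point has the required property.

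Let $\omega$ be any state with this property. Its GNS vector is an eigenvector
of every stabilizer $S$, with an eigenvalue fixed by $q$. This determines
$\omega(W)$ when the Weyl operator $W$ is a product of stabilizers. For any
other $W$, Lemma~\ref{lem:loops} and \eqref{eqn:weyl} give a stabilizer with
$S^*WS=\zeta W$ and $\zeta\neq1$. Then
$\omega(W)=\omega(S^*WS)=\zeta\omega(W)$, so $\omega(W)=0$. This proves
uniqueness. Finally, each component of a convex decomposition of $\omega_q$
gives every $D_x^{q_x}$ the value $1$, and so equals $\omega_q$.
\end{proof}

The trivial configuration gives the frustration-free state $\omega^0$. Let
$s=(v,f)$ be a \emph{site}, that is, a vertex with an adjacent face. The
\emph{single excitation state} $\omega_s^{\chi,c}$ is the state $\omega_q$ with
$q_v=\chi$, $q_f=c$ and $q_x=1$ elsewhere. In \cite{Cha,FiedlerN,Naaijkens} it
is produced from $\omega^0$ by a half-infinite ribbon, which creates these
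charges at $s$ and no others. By Lemma~\ref{lem:unique} the two definitions agree.

\part{Results}

\section{The infinite volume ground states}

We first reduce the ground state condition to a condition on pairs of
excitations. We then expand the GNS vector and deduce the classification.

\subsection{Global charge projectors}

We abbreviate $(\chi,c)\in\widehat G\times G$ to $\kappa$. The total charge of a
configuration in the box is
\[
t_L(q)=\Big(\prod_{v\in\calV_L}q_v,\ \prod_{f\in\calF_L}q_f\Big).
\]
The \emph{global charge projector} $D_L^\kappa$ is the sum of
$\prod_{x\in X_L}D_x^{q_x}$ over all $(q_x)_{x\in X_L}$ with $t_L(q)=\kappa$.
Clearly $\sum_\kappa D_L^\kappa=I$. The operators $T_j^g$ and $M_j^\chi$ move a
charge between two neighboring points, which preserves $t_L$ once both points
lie in $X_L$. Hence, for each $A\in\calA_{loc}$,
\begin{equation}\label{eqn:conserve}
[D_L^\kappa,A]=0\qquad\text{for all sufficiently large }L.
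\end{equation}
Nontrivial total electric and magnetic charge are detected by
$D_L^\epsilon=\sum_{\chi\neq\iota}\sum_cD_L^{\chi,c}$ and
$D_L^\mu=\sum_\chi\sum_{c\neq e}D_L^{\chi,c}$. Put
$\widetilde H_L=H_L-D_L^\epsilon-D_L^\mu$.

\subsection{Single excitation ground states}

\begin{lemma}\label{lem:gs}
For a state $\omega$ the following are equivalent:
\begin{enumerate}
\item[(a)] $\omega\in K$;
\item[(b)] $\omega(N_xN_y)=0$ whenever $x\neq y$ have the same type;
\item[(c)] $\omega(\widetilde H_L)=0$ for all $L$.
\end{enumerate}
In particular, every $\omega_s^\kappa$ is a ground state.
\end{lemma}

\begin{proof}
(a)$\Rightarrow$(b). Let $P=D_x^aD_y^b$ with $a,b\neq1$, and let $F$ move $a$
from $x$ to $y$. On the range of $P$, the operator $F$ turns the charges $(a,b)$
into $(1,ab)$ and changes no others. It thus removes $m$ excitations, where
$m=2$ if $ab=1$ and $m=1$ otherwise. For $A=FP$ and large $L$,
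\[
A^*\delta(A)=P(F^*H_LF-H_L)P=-mP .
\]
So $\omega(P)=0$. Summing over $a,b\neq1$ gives (b).

(b)$\Rightarrow$(c). Consider a joint eigenspace of the charges in $X_L$ with
$n$ excited vertices. There $\sum_{v\in\calV_L}N_v-D_L^\epsilon$ equals $0$ if
$n\leq1$, and equals $n$ or $n-1$ otherwise. In all cases it lies between $0$
and $n(n-1)$. The same holds for faces. Hence
$0\leq\widetilde H_L\leq\sum N_xN_y$, where the sum is over ordered pairs of
distinct points of $X_L$ of the same type.

(c)$\Rightarrow$(a). Since $\widetilde H_L\geq0$, we have
$\pi(\widetilde H_L)\Omega=0$. For local $A$ and large $L$,
\eqref{eqn:conserve} gives $\delta(A)=[\widetilde H_L,A]$. Therefore
$\omega(A^*\delta(A))=\omega(A^*\widetilde H_LA)\geq0$.
\end{proof}

\subsection{The complete set of ground states}

Let $Q_0\subset Q$ be the set of configurations with at most one excited vertex
and at most one excited face. It is countable. For $q\in Q_0$ the sequence
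$t_L(q)$ is eventually constant, and we call its limit $t(q)$.

\begin{lemma}\label{lem:expand}
The GNS vector of a ground state is an orthogonal sum
$\Omega=\sum_{q\in Q_0}\Omega_q$, where $\Omega_q$ has configuration $q$.
\end{lemma}

\begin{proof}
By the spectral theorem for commuting projections, there is a projection-valued
measure $E$ on $Q$ with $E(\{q:q_x=a\})=\pi(D_x^a)$. The complement of $Q_0$ is
the countable union of the sets $\{q:q_x\neq1,\ q_y\neq1\}$ with $x\neq y$ of
the same type. Each of these is null for the measure $\|E(\cdot)\Omega\|^2$, by
Lemma~\ref{lem:gs}(b). So $\Omega=E(Q_0)\Omega$, and we take
$\Omega_q=E(\{q\})\Omega$.
\end{proof}

The charged sets of states are defined as in \cite{Cha,ChaNN}.

\begin{defn}
The set $K^\kappa$ consists of the states of the form
$\wslim_L\omega(\,\cdot\,D_L^\kappa)/\omega(D_L^\kappa)$, where $\omega\in K$
and $\lim_L\omega(D_L^\kappa)$ exists and is positive.
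\end{defn}

\begin{thm}\label{thm:decomp}
Let $\omega\in K$. The limit $\lambda_\kappa(\omega)=\lim_L\omega(D_L^\kappa)$
exists for every $\kappa$. If it is positive, then
\[
\omega^\kappa=\wslim_{L\to\infty}
\frac{\omega(\,\cdot\,D_L^\kappa)}{\omega(D_L^\kappa)}
\]
exists and is a state in $K^\kappa$. These states give a convex decomposition
\[
\omega=\sum_{\kappa:\ \lambda_\kappa(\omega)>0}\lambda_\kappa(\omega)\,\omega^\kappa .
\]
Moreover,
\begin{equation}\label{eqn:sector}
K^\kappa=\{\omega\in K:\lambda_\kappa(\omega)=1\}.
\end{equation}
\end{thm}

\begin{proof}
Put $\Omega^\kappa=\sum_{t(q)=\kappa}\Omega_q$. By dominated convergence,
\[
\pi(D_L^\kappa)\Omega=\sum_{t_L(q)=\kappa}\Omega_q\longrightarrow\Omega^\kappa
\]
in norm, so $\lambda_\kappa(\omega)=\|\Omega^\kappa\|^2$. For local $A$,
\eqref{eqn:conserve} gives
\[
\lim_L\omega(AD_L^\kappa)=\lim_L\omega(D_L^\kappa AD_L^\kappa)
=\langle\Omega^\kappa,\pi(A)\Omega^\kappa\rangle .
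\]
The functionals involved have norm at most $1$, so this extends to all
$A\in\calA$. Thus $\omega^\kappa$ exists and is the vector state of
$\Omega^\kappa/\|\Omega^\kappa\|$. Summing over $\kappa$ gives the decomposition.

The vector $\Omega^\kappa$ is annihilated by $\pi(N_xN_y)$ for $x\neq y$ of the
same type, and $\pi(D_L^\kappa)\Omega^\kappa\to\Omega^\kappa$. So
$\omega^\kappa\in K$ by Lemma~\ref{lem:gs}, and $\lambda_\kappa(\omega^\kappa)=1$.
Conversely, if $\lambda_\kappa(\omega)=1$, then $\Omega^\kappa=\Omega$ and
$\omega=\omega^\kappa\in K^\kappa$.
\end{proof}

In other words, a ground state lies in $K^\kappa$ exactly when $t(q)=\kappa$ for
all $q$ with $\Omega_q\neq0$. In particular $\omega_s^\kappa\in K^\kappa$ and
$K^{\iota,e}=\{\omega^0\}$.

\begin{cor}\label{cor:face}
Each $K^\kappa$ is a face of the state space of $\calA$. Its extreme points are
therefore pure states.
\end{cor}

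\begin{proof}
By Lemma~\ref{lem:gs} and \eqref{eqn:sector}, a state lies in $K^\kappa$ exactly
when it satisfies (b) and $\omega(I-D_L^\kappa)\to0$. These conditions are
preserved by convex combinations. Since $N_xN_y$ and $I-D_L^\kappa$ are
positive, they also pass to every state dominated by a multiple of $\omega$.
\end{proof}

\begin{thm}\label{thm:equiv}
Every pure ground state lies in some $K^\kappa$, and every pure state in
$K^\kappa$ is equivalent to $\omega_s^\kappa$ for every site $s$. States in
$K^\kappa$ and $K^{\kappa'}$ are inequivalent if $\kappa\neq\kappa'$.
\end{thm}

\begin{proof}
A pure ground state equals each of its components in Theorem~\ref{thm:decomp},
which gives the first claim. Let $\omega\in K^\kappa$ be pure, let $s=(v,f)$,
and choose $q$ with $\Omega_q\neq0$. Then $t(q)=\kappa$. A product $U$ of at
most two string operators moves the electric charge of $q$ to $v$ and its
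magnetic charge to $f$. By Lemma~\ref{lem:unique}, the unit vector
$\pi(U)\Omega_q/\|\Omega_q\|$ defines the state $\omega_s^\kappa$. Since $\pi$
is irreducible, $\omega_s^\kappa$ is equivalent to $\omega$.

For any $\omega\in K^\kappa$ and local $A$, \eqref{eqn:conserve} gives
$\pi(D_L^\kappa)\pi(A)\Omega\to\pi(A)\Omega$. So $\pi(D_L^\kappa)\to I$
strongly, and hence $\pi(D_L^{\kappa'})\to0$ strongly for $\kappa'\neq\kappa$.
The equivalence class of $\pi$ therefore determines $\kappa$.
\end{proof}

It remains to describe the states that arise when charges escape to infinity.

\begin{thm}\label{thm:closure}
The weak$^*$ closure of $K^{\chi,c}$ is
\[
\overline{K^{\chi,c}}
=\Conv\big(K^{\iota,e}\cup K^{\chi,e}\cup K^{\iota,c}\cup K^{\chi,c}\big).
\]
\end{thm}

\begin{proof}
By Theorem~\ref{thm:decomp}, a ground state lies in the convex hull exactly when
$t(q)\in\{\iota,\chi\}\times\{e,c\}$ for all $q\in Q_0$ with $\Omega_q\neq0$.
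This is equivalent to
\[
\omega(D_v^\xi)=\omega(D_f^d)=0\qquad
\text{for all } v,\ f,\ \xi\notin\{\iota,\chi\},\ d\notin\{e,c\}.
\]
These conditions are weak$^*$ closed, and so is $K$. The hull is thus closed,
and it contains $\overline{K^{\chi,c}}$.

Conversely, let $\omega\in K^{\chi,e}$, so that $\omega(N_f)=0$ for every face
$f$. By \eqref{eqn:alpha}, the state $\omega\circ\alpha_f^c$ has the same
distribution of vertex charges as $\omega$ and has no excited face other than
$f$. So it satisfies Lemma~\ref{lem:gs}(b). Also
$\alpha_f^c(D_L^{\chi,c})=D_L^{\chi,e}$ once $f\in\calF_L$, so
$\omega\circ\alpha_f^c\in K^{\chi,c}$ by \eqref{eqn:sector}. As $f$ moves to
infinity to the right, $\alpha_f^c$ eventually fixes any given local observable,
and $\omega\circ\alpha_f^c\to\omega$. Hence
$K^{\chi,e}\subset\overline{K^{\chi,c}}$. Using $\alpha_v^\chi$ instead gives
$K^{\iota,c}\subset\overline{K^{\chi,c}}$. These inclusions hold for all
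$(\chi,c)$, so also
$K^{\iota,e}\subset\overline{K^{\iota,c}}\subset\overline{K^{\chi,c}}$. Since
$\overline{K^{\chi,c}}$ is convex, it contains the hull.
\end{proof}

This completes the proof of the classification in \cite{Cha,ChaNN}. The same
expansion also lists the members of each face. For pure states the following
parametrization is the one found in \cite{ChengHPP}.

Fix $s$ and $\kappa$, and let $(\pi_s,\calH_s,\Omega_s)$ be the GNS triple of
$\omega_s^\kappa$. For each $q\in Q_0$ with $t(q)=\kappa$, choose a product
$U_q$ of string operators moving the charges of $q$ to $s$. The vector
$\psi_q=\pi_s(U_q^*)\Omega_s$ has configuration $q$, so these vectors are
orthonormal. Their closed span $\mathcal G^\kappa$ is a copy of $\CC$,
$\ell^2(\calV)$, $\ell^2(\calF)$ or $\ell^2(\calV\times\calF)$, according to
which components of $\kappa$ are nontrivial.

\begin{cor}
The map $\rho\mapsto\Tr(\rho\,\pi_s(\,\cdot\,))$ is an affine bijection from the
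density matrices on $\mathcal G^\kappa$ onto $K^\kappa$.
\end{cor}

\begin{proof}
The states in the image satisfy Lemma~\ref{lem:gs}(b), and
$\pi_s(D_L^\kappa)\to I$ strongly, so they lie in $K^\kappa$. The map is
injective because $\pi_s$ is irreducible. Given $\omega\in K^\kappa$, put
$\phi_q=\pi(U_q)\Omega_q$. Every unit vector in the span of the $\phi_q$ defines
the state $\omega_s^\kappa$, by Lemma~\ref{lem:unique}. Polarization gives
$\langle\phi_q,\pi(B)\phi_r\rangle=\omega_s^\kappa(B)\langle\phi_q,\phi_r\rangle$
for all $B\in\calA$. Taking $B=U_qAU_r^*$ we obtain
\[
\langle\Omega_q,\pi(A)\Omega_r\rangle
=\langle\psi_q,\pi_s(A)\psi_r\rangle\,\langle\phi_q,\phi_r\rangle .
\]
Hence $\omega(A)=\langle\Psi,(\pi_s(A)\otimes I)\Psi\rangle$ for the unit vector
$\Psi=\sum_q\psi_q\otimes\phi_q\in\mathcal G^\kappa\otimes\calH$. Take $\rho$ to
be its reduced density matrix on $\mathcal G^\kappa$.
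\end{proof}

\begin{rem}
The equivalence in Theorem~\ref{thm:equiv} extends to every pure state of finite
energy, meaning $\sum_x\omega(N_x)<\infty$. For such a state the measure
$\|E(\cdot)\Omega\|^2$ is concentrated on the countable set of configurations
with finitely many excitations. So some $\Omega_q$ with $q$ in this set is
nonzero, and finitely many strings move all its charges to $s$. This covers the
states of energy at most four that are used in \cite[Chapter 5]{Cha}.
\end{rem}

\end{document}
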